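# Global Stability of Critical Hyperbolic Fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The damped hyperbolic equation $\varepsilon U_{tt}+U_t=U_{xx}+F(U)$ has a critical front invading the unstable state $U=0$, and this front is known to attract small perturbations. We prove that, for every $\varepsilon>0$, it attracts all perturbations of finite weighted energy, whatever their size and sign, provided the front connecting the negative stable state to zero is not pushed. This condition is also necessary. Localized perturbations of any size decay like $t^{-3/2}$ and approach the self-similar profile found by Gallay and Raugel for small data. The remainder is $o(t^{-7/4})$ with their weight, and $O(t^{-2})$ with a slightly stronger one. No maximum principle is used.

Keywords: damped wave equation, pulled front, global stability, self-similar behavior

AMS classification codes: 35B35, 35B40, 35C07, 35L71

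## 1. Introduction

The subject of this paper is the basin of attraction of the slowest monotone front of
$$\varepsilon U_{tt}+U_t=U_{xx}+F(U),\qquad x\in\mathbb R,\quad t\ge0,\tag{1.1}$$
where $\varepsilon>0$ is arbitrary. This equation replaces the Fisher–KPP equation when individuals have inertia and move with finite speed. Unless $\varepsilon$ is small it has no comparison principle, so a global theory must allow for negative values of $U$. We make two standing assumptions.

**(H1)** $F\in C^2(\mathbb R)$ has exactly three zeros $U_-<0<1$, with $F'(U_-)<0$, $F'(0)=1$, $F'(1)<0$, and $\limsup_{|U|\to\infty}F'(U)<0$.

**(H2)** The equation
$$h''+2h'+F(h)=0\tag{1.2}$$
has a decreasing solution with $h(-\infty)=1$ and $h(\xi)\sim\xi e^{-\xi}$ as $\xi\to+\infty$.

The normalization $F'(0)=1$ is obtained by rescaling $x,t,\varepsilon$. Assumption (H2) says that the critical front $h$ is pulled. It holds if $F(U)\le U$ on $[0,1]$, in particular if $F$ is concave there.

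Set $U(x,t)=V(\xi,\tau)$, with $\xi=\sqrt{1+4\varepsilon}\,x-2t$ and $\tau=t/(1+4\varepsilon)$. Then $h$ is a stationary solution of
$$\mathcal DV:=\eta V_{\tau\tau}+(1-2\nu)V_\tau-2\nu V_{\xi\tau}-V_{\xi\xi}-2V_\xi=F(V),\tag{1.3}$$
where $\eta=\varepsilon/(1+4\varepsilon)^2$ and $\nu=2\varepsilon/(1+4\varepsilon)$. Note that $2\nu<1$ and $\eta+\nu^2=\nu/2$. We write
$$V=h+w=h+e^{-\xi}z.$$

Let $H^1_{\rm ul}\times L^2_{\rm ul}$ be the space of pairs whose norms in $H^1\times L^2$ on unit intervals are uniformly bounded. Initial data $(V,V_\tau)$ in this space are called *admissible* if
$$\int_0^\infty(z_\xi^2+z_\tau^2)\,d\xi<\infty,$$
and *of class $k\ge0$* if
$$\int_0^\infty(1+\xi)^{2k}(z^2+z_\xi^2+z_\tau^2)\,d\xi<\infty.$$
Neither condition involves smallness, a sign, or convergence as $\xi\to-\infty$.

The closest earlier result is due to Gallay and Raugel [GR3]. They take $F$ concave on $[0,1]$, and data of class $2$ that are small, including in $H^1\times L^2$ behind the front. They prove that $w$ behaves like a multiple of $\tau^{-3/2}h'(\xi)\varphi^*(\xi/\sqrt\tau)$, up to an error $O(\tau^{-7/4}\log\tau)$, where
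$$\varphi^*(y)=(4\pi)^{-1/2}e^{-y_+^2/4},\qquad y_+=\max(y,0).$$
For large perturbations they obtained the rate $o(\tau^{-1/4})$ in [GR1], [GR2], using a hyperbolic maximum principle. This requires positivity conditions on the data and a small $\varepsilon$.

Global results for all $\varepsilon$ are known for bistable fronts [GJ], and for combustion and pushed fronts [Lu]. They follow Risler's variational method [Ri], whose weighted energy diverges on a pulled front. In the parabolic case, nonnegative solutions are well understood [Br], and sharp rates for small perturbations are given in [Ga], [FH], [AS]. To our knowledge, no global result was available for the critical front of (1.1) outside the range of the maximum principle.

There is a natural obstruction. A large perturbation can create a region ahead of the front where $V$ is close to $U_-$. This region also invades the state $0$, and it may be too fast for $h$ to catch. The following condition rules this out.

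**(H3)** Eq. (1.2) has an increasing solution $h_-$ with $h_-(-\infty)=U_-$ and $h_-(+\infty)=0$.

In other words, the slowest front from $U_-$ to $0$ is not pushed. Our main result is that there is no other obstruction.

**Theorem 1.1.** *Assume (H1), (H2), and let $\varepsilon>0$.*

*(a) If (H3) holds, there is $\delta>0$, depending only on $F$ and $\varepsilon$, such that every solution with admissible data is global and satisfies*
$$\lim_{\tau\to\infty}\ \sup_{\xi\ge-\delta\tau}\left|\frac{V(\xi,\tau)}{h(\xi)}-1\right|=0.$$

*(b) If (H3) fails, there are $w_0\in C_c^\infty(\mathbb R)$ and $b,R>0$ such that the solution with data $(h+w_0,0)$ satisfies $\inf_{\xi\ge-R}V(\xi,\tau)<-b$ for all $\tau\ge0$.*

**Theorem 1.2.** *Assume (H1)–(H3), let $\varepsilon>0$, and let the data be of class $k\neq3/2$. There is $\alpha\in\mathbb R$, with $\alpha=0$ if $k<3/2$, such that as $\tau\to\infty$*
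$$\sup_{\xi\ge-\delta\tau}\frac1{h(\xi)}\left|w(\xi,\tau)-\frac{\alpha}{\tau^{3/2}}|h'(\xi)|\,\varphi^*\!\Big(\frac{\xi}{\sqrt\tau}\Big)\right|=\begin{cases}o(\tau^{-3/4-k/2})&\text{if }k<5/2,\\ O(\tau^{-2})&\text{if }k\ge5/2.\end{cases}\tag{1.4}$$
*If moreover $(w,w_\tau)\in H^1(\mathbb R)\times L^2(\mathbb R)$ initially and $w\to0$ uniformly on $\mathbb R$, the supremum may be taken over $\mathbb R$.*

**Remarks.**

**1.** Let $F(U)=U(1-U)(1+aU)$ with $0<a<2$. Then (H2) holds, and the minimal speed is pushed exactly when the parameter exceeds $2$; see [HR], [AHR]. The substitution $U\to-U/a$ turns $a$ into $1/a$. Hence $h$ is globally attracting if and only if $a\ge1/2$. This includes $F(U)=U-U^3$, as well as nonlinearities that are not of KPP type.

**2.** Convergence cannot in general be uniform on $\mathbb R$. Data equal to $(U_-,0)$ near $-\infty$ can be admissible, and they keep that property at all times.

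**3.** The weight $1/h$ is equivalent to the one in [GR3, Corollary 1.3]. For $k=2$ the error in (1.4) is $o(\tau^{-7/4})$, with no logarithm. The rate $\tau^{-2}$ under stronger localization was anticipated in [GR3]. Our constants depend on the solution and on $\varepsilon$.

For $F(U)=U-U^2$, negative solutions can blow up, so some restriction is needed. The next statement covers such nonlinearities.

**Corollary 1.3.** *Let $F\in C^2(\mathbb R)$ satisfy $F(0)=F(1)=0$, $F'(0)=1$, $F'(1)<0$, $F>0$ on $(0,1)$, and (H2). There is $b>0$ such that the conclusions of Theorems 1.1(a) and 1.2 hold for every global solution with the corresponding data and with values in $[-b,1+b]$. The upper bound can be dropped if $F<0$ on $(1,\infty)$ and $\limsup_{U\to+\infty}F'(U)<0$.*

This applies to the small solutions of [GR3], with the supremum over $\mathbb R$, and to the large positive solutions of [GR1], [GR2].

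Our Lyapunov function is built from the *shape defect function* $V_\xi+P(V)$, where $P(h)=-h'$. An, Henderson and Ryzhik [AHR] introduced this function and its energy for parabolic equations. In Section 2 we extend $P$ to all of $\mathbb R$, which (H3) makes possible, and we adapt the energy to (1.3). We then show that the energy controls the phase of the solution, which gives convergence. Section 3 contains quantitative estimates, first behind the front and then for the linearized equation. The proofs are completed in Section 4.

**Notation.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mathbb R)$. We set $p(\xi)=1+\xi_+$ and $|z|_*=\sup|z|/p$. The letters $c,C$ denote positive constants that may change from line to line.

## 2. Preliminaries

The function $z$ satisfies
$$\eta z_{\tau\tau}+z_\tau-2\nu z_{\xi\tau}+Lz=N,\qquad L=-\partial_\xi^2+1-F'(h),\tag{2.1}$$
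where $N=e^\xi\big(F(h+w)-F(h)-F'(h)w\big)$.

Every nonzero solution of (1.2) tending to $0$ at $+\infty$ has the form $(a_1\xi+a_2)e^{-\xi}+O(\xi^2e^{-2\xi})$ with $(a_1,a_2)\ne(0,0)$, and this expansion can be differentiated twice. At $-\infty$, both $1-h$ and $|h'|$ are comparable to $e^{\kappa\xi}$, where $\kappa=\sqrt{1-F'(1)}-1>0$. Thus $\rho=-e^\xi h'$ is positive, $L\rho=0$, $|\rho'|\le C\rho/p$, and
$$\rho\asymp e^{(1+\kappa)\xi}\ \text{ on }\mathbb R_-,\qquad \rho-\xi\ \text{ and }\ \xi\rho'-\rho\ \text{ are bounded on }\mathbb R_+.\tag{2.2}$$
Also $h\asymp1$ on $\mathbb R_-$ and $h\asymp pe^{-\xi}$ on $\mathbb R_+$. We put $G(U)=-\int_0^UF$.

**Lemma 2.1.** *Under (H1), all data in $H^1_{\rm ul}\times L^2_{\rm ul}$ give a unique global solution, bounded in that space and continuous in $H^1_{\rm loc}\times L^2_{\rm loc}$. There is $K_0=K_0(F,\varepsilon)$ such that $|V|\le K_0$ for all large $\tau$.*

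**Proof.** We recall the argument of [GJ, Proposition 2.1]. Local well-posedness is classical, by finite speed of propagation. By (H1), $-UF(U)\ge c(U^2+|G(U)|)-C$. For small $\beta>0$ it follows that
$$I_y=\int e^{-\beta|x-y|}\Big(\varepsilon^2U_t^2+\varepsilon U_x^2+2\varepsilon G(U)+\tfrac12U^2+\varepsilon UU_t\Big)dx$$
satisfies $\dot I_y\le-cI_y+C$, uniformly in $y$. Since $G$ is bounded below, $I_y$ controls the local norm near $y$. ∎

### 2.1. The Phase Plane

**Lemma 2.2.** *Assume (H1)–(H3). There is $P\in C^1(\mathbb R)$, with the same sign as $F$, such that $P(h)=-h'$ and*
$$(2-P')P=F.\tag{2.3}$$
*The only solutions of (1.2) bounded on $\mathbb R$ are the three equilibria and the translates of $h$ and $h_-$.*

**Proof.** The equilibria $1$ and $U_-$ are saddles, and the inner branches of their unstable manifolds are $h$ and $h_-$. Along the outer branch issuing from $1$ we have $(e^{2\xi}V')'=-e^{2\xi}F(V)>0$. So $V$ increases, and it tends to $+\infty$ because it meets no equilibrium. Likewise the outer branch from $U_-$ decreases to $-\infty$.

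The four branches and the equilibria therefore form a graph $V'=-P(V)$ over $\mathbb R$. It is $C^1$ away from $0$, and its invariance is (2.3). Since $P'(h)=-h''/h'\to1$ at $+\infty$, and similarly for $h_-$, it is also $C^1$ at $0$.

Along a nonconstant solution, $\frac12V'^2+G(V)$ strictly decreases. If the solution is bounded, it thus converges at $-\infty$ to an equilibrium. This cannot be the sink $0$, so the solution is one of the inner branches. ∎

**Lemma 2.3.** *Let $F\in C^2(\mathbb R)$, $F(0)=0$, $F'(0)=1$. For small $b>0$, one can modify $F$ on $(-\infty,-b)$ so that the requirements of (H1) on $\mathbb R_-$ hold, together with (H3).*

**Proof.** Let $f(u)=-F(-u)$. Choose $K$, and $b\le1/(16K)$, so that $0<f<u+Ku^2$ on $(0,2b]$. Modify $f$ for $u>b$, keeping these bounds on $(0,2b)$, so that $f(2b)=0$ and $f'\le-c$ on $[2b,\infty)$.

As in [HR], we use a barrier. The function $\phi(u)=u-2Ku^2$ satisfies $(2-\phi')\phi\ge f$ on $[0,2b]$. Let $u$ solve $u''+2u'+f(u)=0$ and leave $2b$ downwards. As long as $u>0$, it decreases, and $j=u'+\phi(u)$ satisfies $j'+(2-\phi'(u))j\ge0$. Since $j>0$ near $-\infty$, we get $u'>-u$. Hence $u$ never vanishes and decreases to $0$. ∎

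### 2.2. Convergence to the Front

Until the end of Section 3 we assume (H1)–(H3) and fix a solution with admissible data. Define
$$s=e^\xi\big(V_\xi+P(V)\big),\qquad v=e^\xi V_\tau=z_\tau,\qquad m=1-P'(V).$$
By (2.3), Eq. (1.3) gives the symmetric system
$$s_\tau=v_\xi-mv,\qquad \eta v_\tau+v-2\nu v_\xi=s_\xi+ms.\tag{2.4}$$

**Lemma 2.4.** *The energy $E=\frac12(\|s\|^2+\eta\|v\|^2)$ is finite, and*
$$E(\tau)+\int_0^\tau\|v(r)\|^2dr\le E(0).\tag{2.5}$$

**Proof.** On $\mathbb R_-$, the factor $e^\xi$ makes $s$ and $v$ square integrable. On $\mathbb R_+$, we have
$$s=z_\xi-z\int_0^1\big(1-P'(h+\vartheta w)\big)d\vartheta.$$
At $\tau=0$, admissibility gives $z=O(\sqrt\xi)$. Hence $V/h\to1$, and $h+\vartheta w=h(\xi+o(1))$ as $\xi\to+\infty$. Since $1-P'(h)=\rho'/\rho$, the integral above is $O(1/\xi)$. Hardy's inequality then gives $E(0)<\infty$.

The terms containing $m$ cancel in the local identity
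$$\tfrac12\partial_\tau(s^2+\eta v^2)+v^2=\partial_\xi(sv+\nu v^2).$$
This identity is justified by mollification, since the principal part of (2.4) has constant coefficients. Multiply it by $\chi(\xi+c_1\tau-R)$, where $\chi$ decreases smoothly from $1$ to $0$ on $[0,1]$. For $c_1$ large, the terms containing $\chi'$ have a favorable sign. Integrating and letting $R\to\infty$ gives (2.5). ∎

The energy vanishes on all translates of $h$. The next proof shows that it nevertheless determines the position of the front, once the phase at $+\infty$ is known.

**Proposition 2.5.** *The function $n(\tau)=|z(\tau)|_*$ is bounded and tends to $0$ as $\tau\to\infty$.*

**Proof.** We first show that, for some $R,C$ independent of $\tau$,
$$|V(\xi,\tau)/h(\xi)-1|\le C\xi^{-1/2},\qquad\xi\ge R.\tag{2.6}$$
Fix $\tau$. By (2.5), $z(\tau)-z(0)\in L^2$. So $V/h\to1$ along some sequence $\xi_j\to+\infty$.

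Wherever $0<V<1$, define the phase $\theta$ by $V=h(\xi+\theta(\xi))$. Then $\theta(\xi_j)\to0$. Moreover $V_\xi+P(V)=h'(\xi+\theta)\theta'$, that is,
$$(e^{-\theta})'=\frac{s}{\rho(\xi+\theta)}.$$
If $\xi\ge1$ and $|\theta|\le1$ on $[\xi,\xi_j]$, the Cauchy–Schwarz inequality yields
$$|e^{-\theta(\xi)}-e^{-\theta(\xi_j)}|\le CE(0)^{1/2}\xi^{-1/2}.$$
Take $R$ to be a large multiple of $1+E(0)$. By continuation from $\xi_j$, the bound $|\theta|\le1$ persists on $[R,\xi_j]$ for large $j$. Letting $j\to\infty$ gives $|\theta(\xi)|\le C\xi^{-1/2}$, hence (2.6).

Now let $\tau_j\to\infty$. By Lemma 2.1, a subsequence of $V(\cdot,\tau_j+\cdot)$ converges locally uniformly on $\mathbb R\times[0,1]$ to a bounded weak solution of (1.3). By (2.5), the limit is independent of time. It satisfies (2.6), so it equals $h$ by Lemma 2.2. Thus $z\to0$ locally uniformly. Finally, $|z|/p\le C\xi^{-1/2}$ for $\xi\ge R$, and $|z|\le Ce^\xi$ for $\xi\le0$. ∎

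## 3. Energy Estimates

### 3.1. Behind the Front

Proposition 2.5 does not make $w$ small far to the left. We now show that the region where $w$ is large recedes at a positive speed.

For $-\infty\le\ell\le0$, let $\omega_\ell=\min(1,e^{\xi-\ell})$, with $\omega_{-\infty}=1$. For a function $d(\xi,\tau)$, set
$$X_\ell[d]^2=\int\omega_\ell^4\,(d^2+d_\xi^2+d_\tau^2)\,d\xi,\qquad Y_\ell[d]^2=\int\omega_\ell^2\,(d^2+d_\xi^2+d_\tau^2)\,d\xi.$$
We omit the argument when $d=w$. For finite $\ell$, both $X_\ell$ and $Y_\ell$ are finite and continuous in $\tau$. Indeed, Lemma 2.1 controls the left tails, while $|w|\le npe^{-\xi}$, $w_\tau=e^{-\xi}v$ and $w_\xi=e^{-\xi}s+O(|w|)$ control the right tails. Uniformly in $\ell$,
$$X_\ell\le Y_\ell,\qquad\|\omega_\ell w\|_\infty\le CY_\ell,\qquad\|\omega_\ell^2w^2\|\le CY_\ell^2.\tag{3.1}$$

**Lemma 3.1.** *There are $\delta_1,C>0$, independent of $\ell$, such that solutions of $\mathcal Dd=F'(h)d+f$ satisfy, for $\sigma\le\tau$,*
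$$X_\ell[d](\tau)\le Ce^{-\delta_1(\tau-\sigma)}X_\ell[d](\sigma)+C\int_\sigma^\tau e^{-\delta_1(\tau-r)}\big(|e^\xi d(r)|_*+\|\omega_\ell^2f(r)\|\big)dr.$$

**Proof.** Consider first $\mathcal Dd=F'(1)d$. The functions $y=d$ and $y=e^{2\xi}d$ solve
$$\eta y_{\tau\tau}+a_1y_\tau-2\nu y_{\xi\tau}=y_{\xi\xi}+a_2y_\xi+F'(1)y,$$
with $(a_1,a_2)=(1-2\nu,2)$ and $(1+2\nu,-2)$ respectively. In the variable $\xi+c_2\tau$, where $c_2=a_2/a_1$, this becomes
$$\eta y_{\tau\tau}+a_1y_\tau+2(\eta c_2-\nu)y_{\xi\tau}=a_3y_{\xi\xi}+F'(1)y.$$
In both cases $a_3=1+2\nu c_2-\eta c_2^2=(1-2\nu)/a_1^2>0$. The energy $\frac12\int(\eta y_\tau^2+a_3y_\xi^2+|F'(1)|y^2)$ has derivative $-a_1\|y_\tau\|^2$. Adding a small multiple of $\langle y,y_\tau\rangle$ gives exponential decay in $H^1\times L^2$.

Split the data by a smooth cutoff on $[\ell,\ell+1]$. Estimate the left part with the weight $e^{2(\xi-\ell)}$ and the right part with the weight $1$. Since $\omega_\ell^2$ is the minimum of these weights, $X_\ell[d]$ decays exponentially, uniformly in $\ell$.

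In the general case we treat $(F'(h)-F'(1))d+f$ as a source. For every $R>0$,
$$\|\omega_\ell^2(F'(h)-F'(1))d\|\le Ce^{-\kappa R}X_\ell[d]+C_R|e^\xi d|_*.$$
For large $R$, Duhamel's formula and Gronwall's lemma give the result. ∎

The next estimate is nonlinear and needs no smallness. It rests on the fact that a translation multiplies a weighted energy by a constant, which is also central in [Ri], [GJ].

**Lemma 3.2.** *Suppose $|V|\le K_0$ for $\tau\ge\tau_0$. There are $\ell_0<0$ and $\delta_2,C>0$, depending only on $F,\varepsilon$, such that for $-\infty<\ell\le\ell_0$ and $\tau_0\le\sigma\le\tau$,*
$$Y_\ell(\tau)\le Ce^{-\delta_2(\tau-\sigma)}Y_\ell(\sigma)+C\sup_{\sigma\le r\le\tau}e^{-\delta_2(\tau-r)}X_\ell(r).$$

**Proof.** Let $\chi$ be a smooth cutoff, equal to $1$ for $\xi\le\ell$ and to $0$ for $\xi\ge\ell+1$. Then $\tilde V=1+\chi w$ solves $\mathcal D\tilde V=F(\tilde V)+f$, where

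- $|f|\le C(1-h)|w|$ for $\xi\le\ell$;
- $|f|\le C(|w|+|w_\xi|+|w_\tau|)$ on $[\ell,\ell+1]$;
- $f=0$ for $\xi\ge\ell+1$.

Define
$$(y,\ \zeta,\ \tilde s,\ \tilde v,\ \tilde f)=e^{\xi-\ell}\big(\tilde V-1,\ \tilde V_\xi,\ \tilde V_\xi+P(\tilde V),\ \tilde V_\tau,\ f\big).$$
Then $\|\tilde f\|\le Ce^{\kappa\ell}\|y\|+CX_\ell$ and $|\tilde s-\zeta|\le C|y|$.

We claim that $\|y\|\le C\|\tilde s\|$. Let $\xi_1$ be the largest zero of $\tilde V$, or $-\infty$ if there is none. For $\xi>\xi_1$ we have $(\tilde V-1)P(\tilde V)\le0$, so
$$(y^2)_\xi\ge2y^2+2y\tilde s\ge y^2-\tilde s^2.$$
Integration gives $y(\xi_1)^2+\int_{\xi_1}^\infty y^2\le\|\tilde s\|^2$. Since $\tilde V$ is bounded and vanishes at $\xi_1$, we also have $\int_{-\infty}^{\xi_1}y^2\le Ce^{2(\xi_1-\ell)}=Cy(\xi_1)^2$. This proves the claim. It follows that $\|\tilde s\|\asymp\|y\|+\|\zeta\|$.

Set $\tilde E=\frac12(\|\tilde s\|^2+\eta\|\tilde v\|^2)$ and $J=\nu\|\zeta\|^2-\eta\langle\tilde v,\zeta\rangle$. Then
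$$\dot{\tilde E}=-\|\tilde v\|^2+\langle\tilde f,\tilde v\rangle,\qquad \dot J=-\|\tilde s\|^2+\eta\|\tilde v\|^2+(1-2\nu)\langle\tilde v,\zeta\rangle-\langle\tilde f,\zeta\rangle.$$
The first identity follows as in Lemma 2.4. For the second, multiply the equation by $e^{2(\xi-\ell)}\tilde V_\xi$. With $\tilde m=1-P'(\tilde V)$ we have $\zeta_\xi-\tilde m\zeta=\tilde s_\xi-\tilde s$, so the spatial terms contribute
$$\langle\tilde s_\xi+\tilde m\tilde s,\zeta\rangle=\langle\tilde s,\tilde s-\tilde s_\xi\rangle=\|\tilde s\|^2.$$
The computation extends to $H^1\times L^2$ solutions by density.

For $K$ large, $I=K\tilde E+J$ is comparable to $\|y\|^2+\|\zeta\|^2+\|\tilde v\|^2$, and $\dot I\le-2cI+C\|\tilde f\|^2$. If $\ell_0$ is negative enough, this gives $\dot I\le-cI+CX_\ell^2$. We conclude using $I\le CY_\ell^2$ and $Y_\ell^2\le C(I+X_\ell^2)$. ∎

We now fix $\delta=\frac14\min(\delta_1,\delta_2)$ and set
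$$\bar n(\tau)=\sup_{0\le r\le\tau}e^{-\delta(\tau-r)}n(r).$$
By Proposition 2.5, $\bar n(\tau)\to0$.

**Proposition 3.3.** *For all $\tau\ge0$,*
$$Y_{-\delta\tau}(\tau)\le C\big(\bar n(\tau)+e^{-\delta\tau}\big),\qquad\|p^3N(\tau)\|\le C\big(\bar n(\tau)^2+e^{-\delta\tau}\big).\tag{3.2}$$

**Proof.** Lemma 3.1 applies to $d=w$, with $|f|\le Cw^2$. Since $|w|\le\min(C,npe^{-\xi})$, dominated convergence gives $\|\omega_{\ell_0}^2w^2\|\to0$. Hence $X_{\ell_0}\to0$, and then $Y_{\ell_0}\to0$ by Lemma 3.2.

Given $\tau_1\ge\tau_0$, let $\ell(\tau)=\ell_0-\delta(\tau-\tau_1)$, and write $X(\tau),Y(\tau)$ for the norms with $\ell=\ell(\tau)$. For $r\le\tau$ we have $\omega_{\ell(\tau)}\le e^{\delta(\tau-r)}\omega_{\ell(r)}$. Applying both lemmas with $\ell=\ell(\tau)$ and using (3.1), we find
$$X(\tau)\le Ce^{-2\delta(\tau-\tau_1)}Y(\tau_1)+C\int_{\tau_1}^\tau e^{-2\delta(\tau-r)}\big(n(r)+Y(r)^2\big)dr,$$
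$$Y(\tau)\le Ce^{-2\delta(\tau-\tau_1)}Y(\tau_1)+C\sup_{\tau_1\le r\le\tau}e^{-2\delta(\tau-r)}X(r).$$
So $\bar Y(\tau)=\sup_{\tau_1\le r\le\tau}e^{-\delta(\tau-r)}Y(r)$ satisfies
$$\bar Y(\tau)\le C_1\Big(e^{-\delta(\tau-\tau_1)}Y(\tau_1)+\bar n(\tau)+\bar Y(\tau)\sup_{[\tau_1,\tau]}Y\Big),$$
with $C_1\ge1$ independent of $\tau_1$. Choose $\tau_1$ so that $Y(\tau_1)+\sup_{\tau\ge\tau_1}\bar n<(2C_1)^{-2}$. By continuity, $Y$ then stays below $(2C_1)^{-1}$, and the last term is absorbed. Since $\ell(\tau)+\delta\tau$ is constant, the first bound in (3.2) follows.

For the second bound, use $|N|\le Ce^\xi w^2$. Estimate $|w|$ by $npe^{-\xi}$ on $\mathbb R_+$, by $CY_{-\delta\tau}$ on $[-\delta\tau,0]$, and by a constant for $\xi\le-\delta\tau$. ∎

### 3.2. The Linearized Equation

Let $\mathcal H_k$ be the space of pairs $\mathbf x=(z,v)$ with norm
$$\|\mathbf x\|_k^2=\|p^kz\|^2+\|p^kz_\xi\|^2+\|p^kv\|^2.$$
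For a pair, $|\cdot|_*$ refers to the first component, so that $|\mathbf x|_*\le C\|\mathbf x\|_0$. The operator
$$\mathcal A(z,v)=\big(v,\ \eta^{-1}(2\nu v_\xi-v-Lz)\big),\qquad D(\mathcal A)=H^2\times H^1,$$
is a bounded perturbation of a skew-adjoint operator for an equivalent norm on $\mathcal H_0$. It therefore generates a group $T(\tau)$.

Writing $z=\rho W$, we have $\rho Lz=-(\rho^2W')'$ and $\langle Lz,z\rangle=\|\rho W'\|^2$. Moreover,
$$\|z/p\|^2+\|z_\xi\|^2\le C\langle Lz,z\rangle,\qquad z\in H^1.\tag{3.3}$$
Indeed, Hardy's inequality bounds $\|W\|_{L^2(\mathbb R_+)}$, and Cauchy–Schwarz bounds $|W(0)|$, by $C\|\rho W'\|$. On $\mathbb R_-$, apply Young's inequality and (2.2) to $z=\rho W(0)-\rho\int_\xi^0W'$. Finally, $z_\xi=\rho W'+(\rho'/\rho)z$.

**Lemma 3.4.** *The operators $T(\tau)$, $\tau\ge0$, are uniformly bounded on $\mathcal H_0$, and*
$$\|T(\tau)\mathcal A\mathbf x\|_0\le C(1+\tau)^{-1}\big(\|\mathbf x\|_0+\|\mathcal A\mathbf x\|_0\big),\qquad\mathbf x\in D(\mathcal A),\tag{3.4}$$
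$$|T(\tau)\mathbf x|_*\le C(1+\tau)^{-3/4}\|\mathbf x\|_0,\qquad\mathbf x\in\mathcal H_0.\tag{3.5}$$

**Proof.** For $(z,v)=T(\tau)\mathbf x$, define
$$\mathcal E=\tfrac12\big(\eta\|v\|^2+\langle Lz,z\rangle\big),\qquad S=K\mathcal E+\tfrac12\|z\|^2+\eta\langle z,v\rangle.$$
Then $\dot{\mathcal E}=-\|v\|^2$ and
$$\dot S=-(K-\eta)\|v\|^2-2\nu\langle z_\xi,v\rangle-\langle Lz,z\rangle.$$
For $K$ large, (3.3) gives $S\asymp\|(z,v)\|_0^2$ and $\dot S\le-\mathcal E$. This proves boundedness, and also
$$\tau\mathcal E(\tau)+\int_0^\tau r\|v\|^2dr=\int_0^\tau\mathcal E\,dr\le S(0).\tag{3.6}$$
Let $\mathcal E_1,S_1$ be the same functionals for $(v,v_\tau)=T(\tau)\mathcal A\mathbf x$. Since $S_1\le C(\|v\|^2+\mathcal E_1)$,
$$\frac d{d\tau}(\tau^2S_1)\le C\tau\|v\|^2+(C\tau-\tau^2)\mathcal E_1\le C\tau\|v\|^2+C\mathcal E_1.$$
Integrating and using (3.6) for both solutions, we obtain (3.4).

Next, for $z\in H^2$ and $R\ge1$, we claim that
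$$|z|_*\le CR^{1/2}\|Lz\|+CR^{-1/2}\langle Lz,z\rangle^{1/2}.\tag{3.7}$$
From $\rho^2W'=-\int_{-\infty}^\xi\rho Lz$ we get $|W'|\le Cp^{1/2}\rho^{-1}\|Lz\|$. Use this bound on $[0,R]$, together with $\int_R^\infty|W'|\le CR^{-1/2}\|\rho W'\|$. This controls $W$ on $\mathbb R_+$. On $\mathbb R_-$, the same bound gives $|z|\le C(|W(0)|+\|Lz\|)$, and (3.7) follows.

Finally, write $\mathbf x=\mathbf y-\mathcal A\mathbf y$ with $\mathbf y=(1-\mathcal A)^{-1}\mathbf x$. By (3.4), $T(\tau)\mathcal A\mathbf y$ satisfies (3.5). For $(z,v)=T(\tau)\mathbf y$ we have $Lz=2\nu v_\xi-v-\eta v_\tau$. So (3.4) and (3.6) give
$$\|Lz\|+\langle Lz,z\rangle\big/\|\mathbf x\|_0\le C(1+\tau)^{-1}\|\mathbf x\|_0\qquad(\mathbf x\neq0).$$
Now apply (3.7) with $R=(1+\tau)^{1/2}$. ∎

For $k>3/2$, the *mass*
$$M(z,v)=\int\rho\,(z+\eta v-2\nu z_\xi)\,d\xi$$
is continuous on $\mathcal H_k$. Since $L\rho=0$, we have $M(\mathcal A\mathbf x)=0$ for rapidly decaying $\mathbf x$. We next write solutions of zero mass as time derivatives of other solutions. This device goes back to Morawetz; see [IM] for damped waves.

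**Lemma 3.5.** *Let $0\le k<7/2$, $k\ne3/2$, and $\mathbf x\in\mathcal H_k$. If $k>3/2$, assume that $M(\mathbf x)=0$. Then*
$$|T(\tau)\mathbf x|_*\le C(1+\tau)^{-3/4-k/2}\|\mathbf x\|_k,$$
*and the left side is $o(\tau^{-3/4-k/2})$ for each fixed $\mathbf x$.*

**Proof.** By (3.5), the bound follows from
$$\|T(\tau)\mathbf x\|_0\le C\tau^{-k/2}\|\mathbf x\|_k,\qquad\tau\ge1.\tag{3.8}$$
The last assertion then follows by density of data with a slightly larger $k$, chosen of zero mass if $k>3/2$.

Suppose first that $k\ge2$ and $\mathbf x=(z,v)$. Put $f=z+\eta v-2\nu z_\xi$, so that $\int\rho f=0$. Define $Z=\rho W$ by
$$\rho^2W'=\int_{-\infty}^\xi\rho f=-\int_\xi^\infty\rho f,\qquad W(+\infty)=0.$$
On $\mathbb R_+$, Hardy's inequality $\|p^j\int_\xi^\infty g\|\le C\|p^{j+1}g\|$, $j\ge0$, bounds $\|p^kW'\|$ and then $\|p^{k-1}W\|$ by $C\|p^kf\|$. On $\mathbb R_-$, Young's inequality bounds $\rho W'$ and then $Z$ in $L^2$. Since $LZ=-f$, the pair $\mathbf y=(Z,z)$ lies in $D(\mathcal A)$, and
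$$\mathcal A\mathbf y=\mathbf x,\qquad\|\mathbf y\|_{k-2}\le C\|\mathbf x\|_k.\tag{3.9}$$
With (3.4), this proves (3.8) for $k=2$.

Let $\mathbf b$ be the multiple of $(0,\mathbf 1_{[\sqrt\tau,2\sqrt\tau]})$ with unit mass. Then $\|\mathbf b\|_0\le C\tau^{-3/4}$ and $\|\mathbf b\|_2\le C\tau^{1/4}$. Subtracting $M(\mathbf x')\mathbf b$ from any $\mathbf x'\in\mathcal H_2$, we obtain
$$\|T(\tau)\mathbf x'\|_0\le C\tau^{-1}\|\mathbf x'\|_2+C\tau^{-3/4}|M(\mathbf x')|.\tag{3.10}$$
For $k<2$, take $\mathbf x'=\chi(\xi/\sqrt\tau)\mathbf x$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
$$\|\mathbf x-\mathbf x'\|_0+\tau^{-1}\|\mathbf x'\|_2+\tau^{-3/4}|M(\mathbf x')|\le C\tau^{-k/2}\|\mathbf x\|_k.$$
For $k>3/2$ we have used $M(\mathbf x')=-M(\mathbf x-\mathbf x')$ here. This proves (3.8) for $k<2$.

For $2<k<7/2$, (3.4) and (3.9) give
$$\|T(\tau)\mathbf x\|_0\le C\tau^{-1}\big(\|T(\tau/2)\mathbf y\|_0+\|T(\tau/2)\mathbf x\|_0\big).$$
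We conclude by the cases $k-2$ and $2$, already proved. ∎

We now identify the profile. For $\tau\ge1$, set $g(\xi,\tau)=\tau^{-3/2}\rho(\xi)\varphi^*(\xi/\sqrt\tau)$. Then $|g|_*\le C\tau^{-3/2}$ and $|g_\tau|_*\le C\tau^{-5/2}$.

**Lemma 3.6.** *Let $\mathbf x\in\mathcal H_k$ with $k>3/2$. The quantity $|T(\tau)\mathbf x-M(\mathbf x)g(1+\tau)|_*$ is $o(\tau^{-3/4-k/2})$ if $k<5/2$. It is at most $C(1+\tau)^{-2}\|\mathbf x\|_k$ if $k\ge5/2$.*

**Proof.** Let $\mathcal R=\eta g_{\tau\tau}+g_\tau-2\nu g_{\xi\tau}+Lg$. For $\xi>0$, a direct computation gives
$$g_\tau+Lg=(\xi\rho'-\rho)\,\tau^{-5/2}\varphi^*(\xi/\sqrt\tau).$$
Using (2.2), we obtain
$$|\mathcal R|\le C\tau^{-5/2}e^{-\xi^2/(5\tau)}\ \text{ on }\mathbb R_+,\qquad|\mathcal R|\le C\tau^{-5/2}\rho\ \text{ on }\mathbb R_-.\tag{3.11}$$
The pair $\mathbf g=(g,g_\tau)$ satisfies $\dot{\mathbf g}-\mathcal A\mathbf g=(0,\mathcal R/\eta)$. Its mass $\mu(\tau)$ tends to $\int_0^\infty y^2\varphi^*(y)\,dy=1$, and $\dot\mu=\int\rho\mathcal R=O(\tau^{-3/2})$. Hence $\mu=1+O(\tau^{-1/2})$.

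Choose $\tau_*\ge1$ such that $\mu\ge1/2$ on $[\tau_*,\infty)$, and put $\hat{\mathbf g}(\tau)=(\mathbf g/\mu)(\tau_*+\tau)$. Then $\hat{\mathbf g}$ has unit mass, so $\mathbf f=\partial_\tau\hat{\mathbf g}-\mathcal A\hat{\mathbf g}$ has zero mass. By (3.11) and the bound $\|\mathbf g\|_j\le C\tau^{j/2-3/4}$,
$$\|\mathbf f(\tau)\|_j\le C(1+\tau)^{j/2-9/4},\qquad j=0,3.$$
In Duhamel's formula, apply Lemma 3.5 with $k=3$ on $[0,\tau/2]$ and with $k=0$ on $[\tau/2,\tau]$. This gives
$$|\hat{\mathbf g}(\tau)-T(\tau)\hat{\mathbf g}(0)|_*\le C(1+\tau)^{-2}.$$
The same bound holds for $|\hat{\mathbf g}(\tau)-g(1+\tau)|_*$. It remains to apply Lemma 3.5 to $\mathbf x-M(\mathbf x)\hat{\mathbf g}(0)$, with exponent $\min(k,5/2)$. ∎

## 4. End of the Proofs

**Proof of Theorem 1.1(a).** We have $|w|/h\le Cn$ on $\mathbb R_+$, and $|w|/h\le CY_{-\delta\tau}$ on $[-\delta\tau,0]$. Both bounds tend to zero, by Propositions 2.5 and 3.3. ∎

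**Proof of Theorem 1.1(b).** We construct data of negative energy, in line with the variational description of pushed fronts in [LMN]. Let $\Lambda(V)=\frac12V_\xi^2+G(V)$.

Let $u$ be the solution of (1.2) that leaves $U_-$ upwards. While $u<0$, we have $(e^{2\xi}u')'>0$. Since (H3) fails, $u$ must reach $0$, say at $\xi=0$, with $u'(0)>0$. Eq. (1.2) gives
$$\big(e^{2\xi}(G(u)-\tfrac12u'^2)\big)'=2e^{2\xi}\Lambda(u),\qquad\text{hence}\qquad\int_{-\infty}^0e^{2\xi}\Lambda(u)\,d\xi=-\tfrac14u'(0)^2<0.$$
Extend $u$ by zero, cut it off far to the left, and mollify. This yields $\psi\in C_c^\infty$ with $\int e^{2\xi}\Lambda(\psi)<0$.

Take $w_0=\psi(\cdot-a)$. Then $w$ has compact support at each time, and
$$H(\tau)=\int e^{2\xi}\Big(\frac\eta2V_\tau^2+\Lambda(V)-\Lambda(h)\Big)d\xi$$
satisfies $\dot H=-\|e^\xi V_\tau\|^2\le0$. As $a\to\infty$, we have $e^{-2a}H(0)\to\int e^{2\xi}\Lambda(\psi)$. Fix $a$ so that $H(0)<0$.

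Let $\tilde F$ be the modification of $F$ given by Lemma 2.3, with associated functions $\tilde G,\tilde\Lambda,\tilde P$. Put $Q(U)=\int_0^U\tilde P$. By (2.3), $\tilde G=\frac12\tilde P^2-2Q$, so
$$e^{2\xi}\tilde\Lambda(V)=\tfrac12e^{2\xi}\big(V_\xi+\tilde P(V)\big)^2-\big(e^{2\xi}Q(V)\big)_\xi.$$
Subtracting the same identity for $h$, we find $\int e^{2\xi}(\tilde\Lambda(V)-\Lambda(h))\ge0$.

Suppose that $V\ge-b$ on $[-R,\infty)$ at some time $\tau$. Then $G(V)=\tilde G(V)$ on that half-line. Since $V$ is uniformly bounded, it follows that $H(\tau)\ge-Ce^{-2R}$. For large $R$, this contradicts $H(\tau)\le H(0)<0$. ∎

**Proof of Theorem 1.2.** Let $\mathbf z=(z,z_\tau)$ and $\mathbf N=(0,N/\eta)$, so that $\mathbf z(0)\in\mathcal H_k$. By (2.1), (3.2) and uniqueness for the linear equation,
$$\mathbf z(\tau)=T(\tau)\mathbf z(0)+\int_0^\tau T(\tau-r)\mathbf N(r)\,dr.\tag{4.1}$$
Let $\gamma=\min(3/4+k/2,\,3/2)$. Lemmas 3.5 and 3.6 show that $n_0(\tau)=|T(\tau)\mathbf z(0)|_*$ is $O(\tau^{-\gamma})$. Together with (3.2), they also give
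$$n(\tau)\le n_0(\tau)+C\int_0^\tau(1+\tau-r)^{-3/2}\big(\bar n(r)^2+e^{-\delta r}\big)dr.\tag{4.2}$$
Set $A(\tau)=\sup_{r\le\tau}(1+r)^\gamma n(r)$, so that $\bar n(r)\le C(1+r)^{-\gamma}A(r)$. Splitting the integral at a fixed time $\tau_2$, we get
$$A(\tau)\le C(\tau_2)+C\,A(\tau)\sup_{r\ge\tau_2}\bar n(r).$$
Since $\bar n\to0$, the function $A$ is bounded. Thus $\bar n=O(\tau^{-\gamma})$ with $\gamma\ge3/4$, and the integral in (4.2) is $O(\tau^{-3/2})$.

If $k<3/2$, Lemma 3.5 now shows that $n$, and hence $\bar n$, is $o(\tau^{-\gamma})$. Then (1.4) follows from (3.2).

If $k>3/2$, then $\|\mathbf N(r)\|_3\le C(1+r)^{-3}$. Define
$$\alpha=M(\mathbf z(0))+\int_0^\infty M(\mathbf N(r))\,dr.$$
Apply Lemma 3.6 to both terms of (4.1). The error coming from the integral is $O(\tau^{-2})$. Moreover,
$$\Big|\int_0^\tau M(\mathbf N(r))\,g(1+\tau-r)\,dr-g(1+\tau)\int_0^\infty M(\mathbf N(r))\,dr\Big|_*=O(\tau^{-5/2}),$$
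as one sees by splitting at $r=\tau/2$ and using the bounds on $g$ and $g_\tau$. Therefore, with $d=w-\alpha e^{-\xi}g(1+\tau)$, the quantity $|e^\xi d|_*$ decays at the rate stated in (1.4). This settles the region $\xi\ge0$.

For $\xi\le0$, note that $\mathcal Dd=F'(h)d+f$ with $f=O(w^2)-\alpha e^{-\xi}\mathcal R(1+\tau)$. By (3.1), (3.2) and (3.11),
$$\|\omega_{-\delta\tau}^2f(r)\|\le Ce^{2\delta(\tau-r)}(1+r)^{-5/2},\qquad0\le r\le\tau.$$
Also $X_{-\delta\tau}[d](0)\le Ce^{2\delta\tau}$. Since $\delta_1\ge4\delta$, Lemma 3.1 shows that $X_{-\delta\tau}[d](\tau)$ decays at the rate in (1.4). This norm bounds $|d|$ on $[-\delta\tau,0]$. Finally, $e^{-\xi}\rho=|h'|$, and replacing $1+\tau$ by $\tau$ in $g$ costs only $O(\tau^{-5/2})$. This proves (1.4).

Under the additional assumptions of the theorem, $X_{-\infty}$ is finite at all times, because $\mathcal Dw=O(|w|)$. Apply Lemma 3.1 with $\ell=-\infty$, starting from a time after which $\|w\|_\infty$ is small. The term $\|w^2\|\le\|w\|_\infty X_{-\infty}$ is absorbed, and we obtain $X_{-\infty}\le C(\bar n+e^{-\delta\tau})$. The preceding argument then applies with $\ell=-\infty$, which gives (1.4) on all of $\mathbb R$. ∎

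**Proof of Corollary 1.3.** Modify $F$ on $(-\infty,-b)$ by Lemma 2.3. If necessary, modify it also on $(1+b,\infty)$ so that (H1) holds; this is possible for small $b$ because $F'(1)<0$. Neither the front nor the solution under consideration is affected, so Theorems 1.1(a) and 1.2 apply. ∎
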